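\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}

\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{An elementary proof of the particle approximation rate for
nonlinear stochastic Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Knorst, Olivera and de Souza on the
$L^q$ convergence rate of moderately interacting particles with common noise
and a singular kernel. In the frame that moves with the common noise, the error
satisfies a linear integral inequality, path by path. No a priori estimate on
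the mollified empirical measure is needed, and all stochastic integrals are
scalar. The argument also covers the Dirac kernel in dimension one, removes the
moment hypothesis on the initial data, and improves the exponent.
\end{abstract}

\vspace{0.3cm}\noindent{\bf MSC2020 subject classification:} 60K35, 60H15, 35Q84.

\section{Introduction}

This note concerns the particle approximation, on the torus $\Td$, of the equation
\begin{equation}\label{spde}
d\rho_t=\tfrac12(I+\sigma_t\sigma_t^\top):D^2\rho_t\,dt
-\nabla\cdot\big(\rho_tF(\cdot,K*\rho_t)\big)\,dt-\nabla\rho_t\cdot\sigma_t\,dB_t,
\end{equation}
in which the kernel $K$ may be singular. The particles follow
\begin{equation}\label{particles}
dX^i_t=F\big(X^i_t,(K*\rho^N_t)(X^i_t)\big)\,dt+dW^i_t+\sigma_t\,dB_t,
\qquad 1\le i\le N,
\end{equation}
and interact through the mollification of their empirical measure,
\[
S^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},\qquad \rho^N_t=V^N*S^N_t,\qquad
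V^N=N^\beta V(N^{\beta/d}\,\cdot),\quad\beta\in(0,1).
\]
Here $B,W^1,\dots,W^N$ are independent $d$-dimensional Brownian motions on
$(\Omega,\mathcal F,(\mathcal F_t),\PP)$. The initial positions are arbitrary
$\mathcal F_0$-measurable variables.

The main theorem of Knorst, Olivera and de Souza \cite[Theorem 2]{KOS} bounds
all moments of $\sup_{t\le T}\|\rho^N_t-\rho_t\|_{L^q}$ by those of the initial
error plus a negative power of $N$. Their Theorem 3 does the same for $d=1$ and
$K=\delta_0$. The proofs apply Krylov's It\^o formula \cite{Kry} to the $q$-th
power of the $L^q$ norm of the error. They require Sobolev regularity of $\rho$,
and a second energy and martingale argument to bound $\rho^N$ uniformly in $N$.

We prove both theorems without these ingredients. After a classical translation
that removes $B$, two observations do the work.
\begin{enumerate}
\item If the drift of a particle is compared directly with the limiting drift
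at a nearby point, the flux error is bounded by an affine function of the error,
with deterministic coefficients. Thus $\rho^N$ itself never has to be estimated.
\item Since $q>d$, the heat flow of $\nabla V^N$ has a supremum norm that is
square integrable in time, with a bound given by $\|\nabla V^N\|_{L^q}$. Thus the
Burkholder--Davis--Gundy (BDG) inequality for real martingales already gives the
required rate for the idiosyncratic noise.
\end{enumerate}

\subsection{Related literature}

Moderate interaction goes back to Oelschl\"ager \cite{Oel}. The use of Duhamel's
formula for $\rho^N$ is due to Flandoli, Leimbach and Olivera \cite{FLO}. It was
made quantitative for singular kernels, without common noise, by Olivera, Richard
and Toma\v sevi\'c \cite{ORT,ORT2}. In method, \cite{ORT} is the closest work to
ours, and our flux inequality \eqref{flux} rearranges the commutator
decomposition of \cite{ORT,KOS}. In \cite{ORT} the stochastic convolution is
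handled by the BDG inequality in UMD spaces and the Garsia--Rodemich--Rumsey
lemma. The later papers \cite{Hao,GM,CRT} also use Banach-valued martingale
inequalities. Like us, \cite{Hao,CRT} base their stability estimates on the
regularity of the limit. For $\sigma=0$, on $\R^d$, the finer tools of \cite{ORT}
give any noise exponent below $\frac12-\beta(1-\frac1q)$, which is better than
the one obtained here.

For common noise, the subsequent papers \cite{OS,dS} obtain relative entropy
estimates, under other assumptions on the kernel and the data.

We borrow two standard devices. One is the random translation that eliminates a
spatially constant noise; see \cite{Kry} for linear SPDEs and \cite{LW} for mean
field games. The other is the factorization identity of Da Prato, Kwapie\'n and
Zabczyk \cite{DKZ}.

\subsection{Notations}

We write $\Td=\R^d/\mathbb Z^d$, $|x-y|$ for the distance on $\Td$, and
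$\langle f,g\rangle=\int_{\Td}f\cdot g\,dx$, without complex conjugation. The
norm of $L^a(\Td)$ is $\|\cdot\|_a$, and
\[
\|f\|_{T,a}=\sup_{t\in[0,T]}\|f_t\|_a,\qquad
[f]_\gamma=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\gamma}.
\]
The heat semigroup on $\Td$ is $P_t=e^{t\Delta/2}$, with kernel $g_t$. The
mollification scale is $h=N^{-\beta/d}\le1$. Constants $C$ are deterministic and
independent of $N$.

\subsection{Assumptions}

These are the assumptions of \cite[Theorem 2]{KOS}. In that theorem the
idiosyncratic diffusion matrix is the identity and $\sigma$ does not depend on $x$.
\begin{enumerate}
\item[$(\mathbf A^V)$] $V$ is a $C^2$ probability density on $\R^d$ supported in
$\{|x|<\frac12\}$. We regard $V^N$ as a function on $\Td$.
\item[$(\mathbf A^\sigma)$] $\sigma:[0,T]\to\R^{d\times d}$ is bounded and measurable.
\item[$(\mathbf A^F)$] $F:\Td\times\R^\ell\to\R^d$ satisfies $|F|\le L$ and
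\[|F(x,v)-F(y,v')|\le L(|x-y|+|v-v'|).\]
\item[$(\mathbf A^K)$] $K$ is $\R^\ell$-valued and, for some finite $q\ge2$ with
$q>d$ and some $\gamma\in(0,1]$,
\[\|K*f\|_\infty+[K*f]_\gamma\le C_K\|f\|_q,\qquad f\in L^q(\Td).\]
\end{enumerate}
The dimension $\ell\ge1$ plays no role.

\subsection{Main theorems}

Solutions are understood as in Definition \ref{def} below.

\begin{thm}\label{main}
Assume $(\mathbf A^V)$, $(\mathbf A^\sigma)$, $(\mathbf A^F)$ and $(\mathbf A^K)$,
and let $\rho$ be an $L^q$ solution of \eqref{spde} on $[0,T]$. For all $m\ge1$
and $p\in(d,\infty)$ there is $C$ such that, for every $N$,
\begin{equation}\label{rate}
\Big\|\|\rho^N-\rho\|_{T,q}\Big\|_{L^m(\Omega)}
\le C\Big\|\|\rho^N_0-\rho_0\|_q\Big\|_{L^m(\Omega)}+CN^{-\varkappa},
\end{equation}
where
\[
\varkappa=\min\Big(\frac{\beta\gamma}d,\ \frac12-\beta\Big(1+\frac1d-\frac1p\Big)\Big).
\]
\end{thm}

\begin{thm}\label{dirac}
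Let $d=\ell=1$ and $K=\delta_0$. Assume $(\mathbf A^V)$, $(\mathbf A^\sigma)$ and
$(\mathbf A^F)$, and let $\rho$ be an $L^2$ solution of \eqref{spde} on $[0,T]$.
For all $m\ge1$ and $p\in(1,\infty)$, estimate \eqref{rate} holds with $q=2$ and
\[
\varkappa=\min\Big(\frac\beta2,\ \frac12-\beta\Big(2-\frac1p\Big)\Big).
\]
\end{thm}

The choice $p=q$ gives Theorems 2 and 3 of \cite{KOS}, with the same exponents
and without their hypothesis
$\sup_N\E\|\rho_0^N\|_q^m<\infty$. Taking $p$ close to $d$ raises the second
exponent to any number below $\frac12-\beta$. In particular, a positive
$\varkappa$ is available for every $\beta<\frac12$.

As in \cite{KOS}, where $T$ is any time below the maximal existence time, the
solution $\rho$ is given. The separate well-posedness result
\cite[Theorem 1]{KOS} is neither used in the proofs nor reproved.

For the unmollified measure, let $\|\mu\|_{KR}$ be the supremum of
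$\int\phi\,d\mu$ over all $1$-Lipschitz $\phi$ with $|\phi|\le1$.

\begin{cor}
In the setting of either theorem, the $L^m(\Omega)$ norm of
$\sup_{t\le T}\|S^N_t-\rho_t\|_{KR}$ is bounded by the right-hand side of
\eqref{rate}, with a larger $C$.
\end{cor}

\begin{proof}
Convolution with $V^N$ moves mass by at most $h$. Hence
$\|S^N_t-\rho_t\|_{KR}\le h+\|\rho^N_t-\rho_t\|_q$, and $h\le N^{-\varkappa}$.
\end{proof}

The initial error is still measured in $L^q$ here. Corollary 1 of \cite{KOS} is
stated with the initial error in $\|\cdot\|_{KR}$, and we do not claim that version.

\subsection{Application to some stochastic PDEs}

The Biot--Savart kernel ($d=2$) and the Keller--Segel kernel satisfy
$(\mathbf A^K)$ with $\gamma=1-d/q$, while $K=\delta_0$ leads to equations of
Burgers type; see \cite[Section 1.5]{KOS}. In these models $F(x,v)=v$ is
unbounded. For the first two, the cut-off argument of \cite{ORT}, also used in
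\cite{KOS}, gives a rate in probability.

\begin{cor}
Let $\ell=d$ and $F(x,v)=v$, and assume $(\mathbf A^V)$, $(\mathbf A^\sigma)$ and
$(\mathbf A^K)$. Let $\rho$ be an $L^q$ solution with $\|\rho\|_{T,q}\le R$ a.s.,
for a constant $R$. With $m$ and $\varkappa$ as in Theorem \ref{main}, for all
$\eta\in(0,1]$,
\[
\PP\big(\|\rho^N-\rho\|_{T,q}\ge\eta\big)\le\frac C{\eta^m}
\Big(\big\|\|\rho^N_0-\rho_0\|_q\big\|_{L^m(\Omega)}+N^{-\varkappa}\Big)^m .
\]
\end{cor}

\begin{proof}
Replace $F(x,v)$ by the projection of $v$ onto the ball of radius $C_K(R+1)$
centered at $0$. Then $(\mathbf A^F)$ holds and $\rho$ is still a solution. On
the event that the error of the modified particle system is less than $\eta$,
the projection never acts. On that event the two systems coincide, because for
fixed $N$ the drift is Lipschitz and the noise is additive. Apply Theorem
\ref{main} and Markov's inequality to the modified system.
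\end{proof}

\subsection{Heuristic deduction}

The common noise displaces all particles by the same vector. An observer who
follows this displacement sees only a drift and the independent noises $W^i$.
For this observer the error $w$ formally solves
\[
dw_t=\tfrac12\Delta w_t\,dt-\nabla\cdot J_t\,dt
-\frac1N\sum_{i=1}^N\nabla V^N(\cdot-Y^i_t)\cdot dW^i_t,
\]
where $Y^i$ are the observed positions and $J$ is the difference of the two
fluxes. The heat semigroup absorbs the divergence at an integrable cost. It is
therefore enough to bound $J$ and the stochastic convolution. Section
\ref{proofs} does this rigorously.

\subsection{Definition of solution}

\begin{defn}\label{def}
An \emph{$L^q$ solution} of \eqref{spde} on $[0,T]$ is an adapted process $\rho$
with continuous paths in $L^q(\Td)$ and deterministic initial value such that,
for every $\phi\in C^2(\Td)$,
\begin{align*}
d\langle\rho_t,\phi\rangle
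={}&\big\langle\rho_t,\ F(\cdot,K*\rho_t)\cdot\nabla\phi
+\tfrac12(I+\sigma_t\sigma_t^\top):D^2\phi\big\rangle\,dt\\
&+\langle\rho_t,\nabla\phi\rangle\cdot\sigma_t\,dB_t .
\end{align*}
\end{defn}

Every solution in the sense of \cite[Definition 1.1]{KOS} is of this kind.

\begin{rem}\label{tools}
We use two elementary facts from analysis.

(i) Young's convolution inequality and the Gaussian bounds on $g_t$ give, for
$j=0,1,2$, $1\le a_1\le a_2\le\infty$ and $0<t\le T$,
\begin{equation}\label{heat}
\|\nabla^jP_tf\|_{a_2}\le C\,t^{-\frac j2-\frac d2(\frac1{a_1}-\frac1{a_2})}\|f\|_{a_1}.
\end{equation}

(ii) Let $f\ge0$ be bounded and measurable on $(0,T]$, and let $A\ge0$. Suppose that
\[
f(t)\le A+\int_0^t\kappa(t,s)f(s)\,ds,\qquad \kappa\ge0,\qquad
\Lambda=\sup_{t\le T}\int_0^t\kappa(t,s)^{5/4}ds<\infty .
\]
Then $f\le CA$, where $C$ depends only on $\Lambda$ and $T$. Indeed, H\"older's
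inequality gives $f(t)^5\le16A^5+16\Lambda^4\int_0^tf(s)^5ds$, and Gr\"onwall's
lemma applies.
\end{rem}

\section{Proof of the main theorems}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

Steps 1 and 2 do not use $(\mathbf A^K)$. They apply equally to $K=\delta_0$
with $q=2$.

\medskip\noindent\emph{Step 1: the moving frame.}
Put $Z_t=\int_0^t\sigma_s\,dB_s$, $Y^i_t=X^i_t-Z_t$, and
\begin{align*}
u_t&=\rho_t(\cdot+Z_t),& b_t(x)&=F\big(x+Z_t,(K*u_t)(x)\big),\\
u^N_t&=\rho^N_t(\cdot+Z_t),& b^N_t(x)&=F\big(x+Z_t,(K*u^N_t)(x)\big).
\end{align*}
Convolution commutes with translations, so
\[
u^N_t=\frac1N\sum_{i=1}^NV^N(\cdot-Y^i_t),\qquad dY^i_t=b^N_t(Y^i_t)\,dt+dW^i_t .
\]
The error $w=u^N-u$ has continuous paths in $L^q$, and
$\|w_t\|_q=\|\rho^N_t-\rho_t\|_q$.

Let $\phi(x)=e^{\mathrm ik\cdot x}$ with $k\in2\pi\mathbb Z^d$. Then
$\langle u_t,\phi\rangle=c_tE_t$, where $c_t=\langle\rho_t,\phi\rangle$ and
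$E_t=e^{-\mathrm ik\cdot Z_t}$ satisfy
\begin{align*}
dc_t&=\langle\rho_tF(\cdot,K*\rho_t),\nabla\phi\rangle\,dt
-\tfrac12\big(|k|^2+|\sigma_t^\top k|^2\big)c_t\,dt+\mathrm ic_t\,k\cdot\sigma_t\,dB_t,\\
dE_t&=-\tfrac12|\sigma_t^\top k|^2E_t\,dt-\mathrm iE_t\,k\cdot\sigma_t\,dB_t .
\end{align*}
Their covariation is $|\sigma_t^\top k|^2c_tE_t\,dt$. All terms containing
$\sigma$ therefore cancel in the product rule, which leaves
\[
d\langle u_t,\phi\rangle=-\tfrac12|k|^2\langle u_t,\phi\rangle\,dt
+\langle u_tb_t,\nabla\phi\rangle\,dt .
\]
Solving these countably many linear equations and identifying Fourier
coefficients, we get, almost surely for all $t\le T$,
\begin{equation}\label{mildu}
u_t=P_t\rho_0-\int_0^t\nabla\cdot P_{t-s}(u_sb_s)\,ds .
\end{equation}
Since $|b|\le L$, \eqref{heat} gives
$\|u_t\|_q\le\|\rho_0\|_q+C\int_0^t(t-s)^{-1/2}\|u_s\|_q\,ds$. By Remark
\ref{tools}(ii),
\begin{equation}\label{R}
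\|u\|_{T,q}\le R:=C\|\rho_0\|_q\qquad\text{a.s.}
\end{equation}

Next fix $(t,x)$ and apply It\^o's formula to $s\mapsto(P_{t-s}V^N)(x-Y^i_s)$,
which is allowed because $V\in C^2$. The time derivative cancels the Laplacian.
Averaging over $i$ gives
\begin{equation}\label{milduN}
u^N_t(x)=P_t\rho^N_0(x)
-\frac1N\sum_{i=1}^N\int_0^t(\nabla P_{t-s}V^N)(x-Y^i_s)\cdot b^N_s(Y^i_s)\,ds-M_t(x),
\end{equation}
where
\[
M_t(x)=\frac1N\sum_{i=1}^N\int_0^t(\nabla P_{t-s}V^N)(x-Y^i_s)\cdot dW^i_s .
\]
The other terms of \eqref{milduN} are continuous in $(t,x)$. Hence $M$ has a
continuous version, for which \eqref{milduN} holds almost surely for all
$(t,x)$. Subtracting \eqref{mildu},
\begin{equation}\label{mildw}
w_t=P_tw_0-\int_0^t\nabla\cdot P_{t-s}J_s\,ds-M_t,
\end{equation}
with $J_s=\frac1N\sum_{i}V^N(\cdot-Y^i_s)\,b^N_s(Y^i_s)-u_sb_s$.

\medskip\noindent\emph{Step 2: the flux.}
Write
\[
J_s(x)=\frac1N\sum_{i=1}^NV^N(x-Y^i_s)\big[b^N_s(Y^i_s)-b_s(x)\big]+b_s(x)w_s(x),
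\]
and let
\[
D_s=\sup_{|x-y|\le h}|b^N_s(y)-b_s(x)| .
\]
Since $V^N$ is nonnegative and vanishes outside the ball of radius $h$, we have
$|J_s|\le D_su^N_s+L|w_s|$. Now use $u^N_s\le|u_s|+|w_s|$, and use the trivial
bound $D_s\le2L$ in the product $D_s|w_s|$. This gives
$|J_s|\le D_s|u_s|+3L|w_s|$, so by \eqref{R}
\begin{equation}\label{flux}
\|J_s\|_q\le R\,D_s+3L\|w_s\|_q .
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
By $(\mathbf A^F)$, $(\mathbf A^K)$ and \eqref{R},
\[
D_s\le L\big(h+\|K*w_s\|_\infty+[K*u_s]_\gamma h^\gamma\big)
\le C\big(\|w_s\|_q+h^\gamma\big).
\]
Combining this with \eqref{mildw}, \eqref{flux} and \eqref{heat},
\[
\|w_t\|_q\le\|w_0\|_q+Ch^\gamma+\|M\|_{T,\infty}
+C\int_0^t(t-s)^{-1/2}\|w_s\|_q\,ds .
\]
Remark \ref{tools}(ii) gives the pathwise estimate
\begin{equation}\label{path}
\|\rho^N-\rho\|_{T,q}\le C\big(\|\rho^N_0-\rho_0\|_q+h^\gamma+\|M\|_{T,\infty}\big)
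\qquad\text{a.s.}
\end{equation}
The last term is bounded by the following lemma, proved in Appendix \ref{app}.

\begin{lem}\label{noise}
Assume $(\mathbf A^V)$. For all $m\ge1$ and $p\in(d,\infty)$,
\[
\Big\|\|M\|_{T,\infty}\Big\|_{L^m(\Omega)}\le CN^{-\frac12+\beta(1+\frac1d-\frac1p)} .
\]
\end{lem}

Since $h^\gamma=N^{-\beta\gamma/d}$, taking $L^m(\Omega)$ norms in \eqref{path}
proves the theorem. \qed

\subsection{Proof of Theorem \ref{dirac}}

Only Step 3 changes. The kernel no longer regularizes, so we use the smoothing
of $P_t$ instead. From \eqref{mildu}, \eqref{R} and \eqref{heat},
\[
\|u_t\|_\infty\le Ct^{-1/4}+C\int_0^t(t-s)^{-3/4}ds\le Ct^{-1/4}.
\]
The inequality $[f]_{1/2}^2\le2\|f\|_\infty\|f'\|_\infty$ and \eqref{heat} give
\[
[P_tf]_{1/2}\le Ct^{-1/2}\|f\|_2,\qquad
[\partial_xP_tf]_{1/2}\le Ct^{-3/4}\|f\|_\infty .
\]
By \eqref{mildu} again, for $t>0$ the function $u_t$ has a continuous
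representative, which we use from now on, and
\[
[u_t]_{1/2}\le Ct^{-1/2}+C\int_0^t(t-s)^{-3/4}s^{-1/4}ds\le Ct^{-1/2}.
\]
Now $D_s\le L(h+\|w_s\|_\infty+[u_s]_{1/2}h^{1/2})$ and
$\|w_s\|_2\le\|w_s\|_\infty$, so \eqref{flux} becomes
\begin{equation}\label{flux2}
\|J_s\|_2\le C\big(\|w_s\|_\infty+h^{1/2}s^{-1/2}\big).
\end{equation}

Put $A=\|w_0\|_2+h^{1/2}+\|M\|_{T,\infty}$ and $f(t)=t^{1/4}\|w_t\|_\infty$. For
fixed $N$ the function $f$ is bounded, since $0\le u^N\le\|V^N\|_\infty$. Take
supremum norms in \eqref{mildw}, use \eqref{heat} and \eqref{flux2}, and note
that $\int_0^t(t-s)^{-3/4}s^{-1/2}ds=Ct^{-1/4}$. We obtain
\[
f(t)\le CA+C\int_0^tt^{1/4}(t-s)^{-3/4}s^{-1/4}f(s)\,ds .
\]
The $\frac54$-th power of this kernel has integral $Ct^{1/16}$, so $f\le CA$ by
Remark \ref{tools}(ii). Then \eqref{flux2} gives $\|J_s\|_2\le CAs^{-1/2}$.
Finally, taking $L^2$ norms in \eqref{mildw},
\[
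\|w_t\|_2\le A+CA\int_0^t(t-s)^{-1/2}s^{-1/2}ds\le CA .
\]
This is \eqref{path} with $q=2$ and $\gamma=\frac12$. Lemma \ref{noise}
completes the proof. \qed

\appendix
\section{Estimate for the stochastic convolution}\label{app}

We use two textbook facts about a Brownian motion $W$ in $\R^n$, here
$W=(W^1,\dots,W^N)$; see \cite[Chapter IV]{Pro}.
\begin{itemize}
\item \emph{BDG inequality.} If $H$ is predictable, $m\ge2$, and
$\int_0^T|H_r|^2dr\le c^2$ for a constant $c>0$, then
$\E|\int_0^TH_r\cdot dW_r|^m\le C_mc^m$.
\item \emph{Stochastic Fubini theorem.} Let $\mu$ be a finite measure. Let
$H_r(z)$ be jointly measurable in the parameter $z$ and the predictable variable
$(r,\omega)$, with $\E\int\!\int_0^T|H_r(z)|^2dr\,\mu(dz)<\infty$. Then
$\int_0^TH_r(z)\cdot dW_r$ has a version measurable in $(z,\omega)$, and the
integrals in $\mu(dz)$ and $dW_r$ can be interchanged.
\end{itemize}

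\begin{proof}[Proof of Lemma \ref{noise}]
By scaling,
\[
\theta:=N^{-1/2}\|\nabla V^N\|_p
=\|\nabla V\|_{L^p(\R^d)}\,N^{-\frac12+\beta(1+\frac1d-\frac1p)} .
\]
Since $p>d$, we can fix $\alpha>0$ with $2\alpha+d/p<1$. It suffices to treat
large $m$, so assume $\alpha m>1+d/2$. Following \cite{DKZ}, define
\[
G_s(y)=\frac1N\sum_{i=1}^N\int_0^s(s-r)^{-\alpha}(\nabla P_{s-r}V^N)(y-Y^i_r)\cdot dW^i_r .
\]
By \eqref{heat},
$\|\nabla P_rV^N\|_\infty=\|P_r\nabla V^N\|_\infty\le Cr^{-d/(2p)}\|\nabla V^N\|_p$.
Wherever the particles are, we therefore have
\[
\frac1{N^2}\sum_{i=1}^N\int_0^s\frac{|(\nabla P_{s-r}V^N)(y-Y^i_r)|^2}{(s-r)^{2\alpha}}\,dr
\le C\theta^2\int_0^Tr^{-2\alpha-d/p}dr\le C\theta^2 .
\]
This bound has two consequences. First, the BDG inequality gives
\begin{equation}\label{G}
\E|G_s(y)|^m\le C\theta^m\qquad\text{for all }(s,y).
\end{equation}
Second, for fixed $(t,x)$ the stochastic Fubini theorem applies with the finite
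measure $(t-s)^{\alpha-1}g_{t-s}(x-y)\,ds\,dy$ on $(0,t)\times\Td$. Since
$P_{t-s}P_{s-r}=P_{t-r}$ and
$\int_r^t(t-s)^{\alpha-1}(s-r)^{-\alpha}ds=\pi/\sin\pi\alpha$, it yields
\[
M_t(x)=\frac{\sin\pi\alpha}\pi\int_0^t(t-s)^{\alpha-1}(P_{t-s}G_s)(x)\,ds
\qquad\text{a.s.}
\]
By \eqref{heat} and H\"older's inequality in time,
\[
|M_t(x)|\le C\int_0^t(t-s)^{\alpha-1-\frac d{2m}}\|G_s\|_m\,ds
\le C\Big(\int_0^T\!\!\int_{\Td}|G_s(y)|^m\,dy\,ds\Big)^{1/m}.
\]
The last step requires $(\alpha-1-\frac d{2m})\frac m{m-1}>-1$, which is the
condition $\alpha m>1+d/2$. The right-hand side does not depend on $(t,x)$ and
$M$ is continuous, so it bounds $\|M\|_{T,\infty}$ almost surely. By \eqref{G},
$\E\|M\|_{T,\infty}^m\le C\theta^m$.
\end{proof}

\end{document}
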